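\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\op}{\operatorname}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fv}{\mathfrak{v}}

\begin{document}

\title{Characters, Semisimple Coadjoint Orbits, and Descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{22E46}
\keywords{Semisimple Orbit, The Orbit Method, Kirillov's Character Formula, Orbital Integral, Cohomological Induction}

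\begin{abstract}
Harris and Oshima expressed the character of the unitary representation attached to a semisimple coadjoint orbit in the good range as the Fourier transform of an explicit contour. They deduced this from the sheaf-theoretic character formula of Schmid and Vilonen. We give a short proof without sheaves. Each side of the formula is the value at $t=1$ of an entire function of $t$, and the two Taylor series at $t=0$ are computed by Harish-Chandra's descent and by Stokes' theorem. The proof works for every polarization of the orbit, and so it also establishes a conjecture of Harris and Oshima.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

By a \emph{real reductive group} we mean an open subgroup $G_\R$ of $G^\sigma$, where $\sigma$ is an anti-holomorphic involution of a connected complex reductive algebraic group $G$. Fix a compact real form $U=G^{\sigma_c}$ with $\sigma_c\sigma=\sigma\sigma_c$, and let $\vartheta=\sigma\sigma_c$ be the Cartan involution. We identify $\fg^*$ with $\fg$ by a nondegenerate symmetric form that is invariant under $G$ and $\vartheta$ and real on $\fg_\R$. Stabilizers of $\xi\in\fg^*$ are written $G(\xi)$, $G_\R(\xi)$, $\fg(\xi)$.

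A \emph{semisimple orbital parameter} $(\cO,\Gamma)$ consists of a closed $G_\R$-orbit $\cO\subset\sqrt{-1}\fg_\R^*$ and an equivariant family of genuine unitary characters $\Gamma_\xi$ of the Duflo double covers of the groups $G_\R(\xi)$, $\xi\in\cO$, with $d\Gamma_\xi=\xi$. Choose $\lambda\in\cO$ lying in a Cartan subalgebra $\fh_0$ stable under $\sigma$ and $\sigma_c$. Put
\[L=G(\lambda),\qquad L_\R=G_\R(\lambda),\qquad U_L=U\cap L,\]
and let $\rho\in\fh_0^*$ be half the sum of a system of positive roots of $\fl$. The orbit is in the \emph{good range} if
\begin{equation}\label{eq:good}
\langle\lambda,\alpha^\vee\rangle\in\R_{>0}\ \Longrightarrow\ \langle\lambda+\rho,\alpha^\vee\rangle>0\qquad(\alpha\in\Delta(\fg,\fh_0)).
\end{equation}
In that case $\lambda+\rho$ is regular, and cohomological and parabolic induction produce an irreducible unitary representation $\pi(\cO,\Gamma)$ (see Section~\ref{subsec:rep}).

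For a representation $\pi$ of finite length with character $\Theta(\pi)$, put $\theta(\pi)=j_G^{1/2}\exp^*\Theta(\pi)$. Here $j_G^{1/2}$ is the invariant entire function on $\fg$ that equals $\prod_{\alpha>0}\frac{\sinh(\alpha/2)}{\alpha/2}$ on a Cartan subalgebra. We abbreviate $\theta(\pi(\cO,\Gamma))$ to $\theta(\cO,\Gamma)$.

A coadjoint $G$-orbit of complex dimension $2d$ carries the holomorphic forms
\[\omega_\xi(X\cdot\xi,Y\cdot\xi)=\langle\xi,[X,Y]\rangle,\qquad \beta=\frac{\omega^d}{(2\pi\sqrt{-1})^d\,d!}.\]
We call $\beta$ the \emph{Liouville form}, and use the same letter for other groups. Orbits of a real form in the purely imaginary dual are oriented so that $\beta$ is positive. If $\mu$ is a smooth compactly supported density on $\fg_\R$ and $\mathcal M$ is an oriented submanifold of real dimension $2d$ in the complex orbit, set
\[\cF[\mu](\xi)=\int_{\fg_\R}e^{\langle\xi,X\rangle}d\mu(X),\qquad \langle\cF[\mathcal M],\mu\rangle=\int_{\mathcal M}\cF[\mu]\,\beta,\]
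whenever the second integral converges absolutely.

\begin{theorem}[Rossmann \cite{Ro78}]\label{thm:Rossmann}
If $(\cO,\Gamma)$ is a semisimple orbital parameter and $\cO$ consists of regular elements, then $\theta(\cO,\Gamma)=\cF[\cO]$.
\end{theorem}

For singular orbits, Harris and Oshima \cite{HO} replace $\cO$ by a bundle over it. A \emph{polarization} of $\cO$ is determined by a parabolic subalgebra $\fq=\fl\oplus\fn$ of $\fg$ with Levi factor $\fl$. Their contour is
\begin{equation}\label{eq:contour}
\mathcal C(\cO,\Gamma,\fq,\sigma_c)=\{g\cdot\lambda+u\cdot\rho\mid g\in G_\R,\ u\in U,\ g\cdot\fq=u\cdot\fq\}\subset G\cdot(\lambda+\rho).
\end{equation}
It fibers over $\cO$, and the fiber over $g\cdot\lambda$ is the copy $g\cdot\lambda+u\cdot(U_L\cdot\rho)$ of the compact coadjoint orbit $U_L\cdot\rho$. The orientations of $\cO$ and $U_L\cdot\rho$ orient the contour. We prove the following.

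\begin{theorem}\label{thm:main}
Let $G_\R$ be a real reductive group, let $(\cO,\Gamma)$ be a semisimple orbital parameter with $\cO$ in the good range, and let $\fq$ be any polarization of $\cO$. Then
\begin{equation}\label{eq:main}
\cF[\mathcal C(\cO,\Gamma,\fq,\sigma_c)]=\theta(\cO,\Gamma).
\end{equation}
\end{theorem}

For maximally real admissible polarizations, this is the main result of \cite{HO}, Theorem 1.3 there. For all admissible polarizations it is their Conjecture 6.1. (Our references to \cite{HO} follow the arXiv version.)
\bigskip

The proof in \cite{HO} first reduces to elliptic orbits of connected groups. It then finds the sheaf attached to $\pi(\cO,\Gamma)$ by means of the work of Kashiwara--Schmid \cite{KS94} and Wong \cite{Won95}, \cite{Won99}, and applies the integral formula of Schmid and Vilonen \cite{SV98}. The characteristic cycle is moved to \eqref{eq:contour} with the open embedding theorem \cite{SV96}, and coherent continuation removes an integrality assumption. Libine \cite{Lib} has derived the Schmid--Vilonen integral formula from their fixed point formula, but that route also goes through characteristic cycles.

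We argue instead by replacing $\rho$ with $t\rho$. Each side of \eqref{eq:main} then becomes an entire function of $t$. Although the character is usually not tempered, the Taylor coefficients at $t=0$ are Fourier transforms of tempered distributions supported on $\cO$. These can be compared on test functions of compact support in $\sqrt{-1}\fg_\R^*$, where no problem at infinity arises. There the theorem reduces to Kirillov's formula for the trivial representation of $U_L$.

Besides Theorem~\ref{thm:Rossmann}, on which \cite{SV98} also depends, the representation theory we quote consists of textbook facts about standard modules (Theorem~\ref{thm:standard}) and orbital integrals (Theorem~\ref{thm:HC}). From \cite{HO} we take only definitions.

Several ingredients have earlier sources. Expanding the trivial representation of $L_\R$ in standard modules and inducing the result goes back to Zuckerman and Vogan \cite{Vog81}; in \cite[Section 5.2]{HO} it serves to remove the integrality assumption. The descent in Section~\ref{sec:descent} is Harish-Chandra's. It appears with Liouville measures in \cite[Section 3]{Har}, where it gives the limit formula for a singular semisimple orbit. Formula \eqref{eq:linear} is a variant of Rossmann's formula for the twisted momentum map (see \cite[Proposition 3.3]{SV98}), and Rossmann \cite{Ro95} studied expansions of contour integrals at a singular value of the parameter. Our contribution is the comparison of the two Taylor series, which makes the sheaf theory unnecessary.

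\section{Standard Modules and Orbital Integrals}
\label{sec:standard}

In this section we write $\theta(\cO,\Gamma)$ in terms of analytically continued regular orbital integrals. The general statements apply equally to $L_\R$, which is again a real reductive group.

\subsection{Standard Modules}
\label{subsec:standard}

Let $\fh=\ft\oplus\fa$ be a Cartan subalgebra stable under $\sigma$ and $\vartheta$, split into the $+1$ and $-1$ eigenspaces of $\vartheta$. Let $M_\R A_\R$ be the centralizer of $\fa$ in $G_\R$, and let $\xi\in\fh^*$ be regular. A \emph{standard module with parameter $(\fh,\xi)$} is a representation obtained by normalized parabolic induction from $\delta\boxtimes e^{\xi|_\fa}$, where $\delta$ is an irreducible discrete series of $M_\R$ with Harish-Chandra parameter $\xi|_\ft$. We consider it only in the Grothendieck group, where the choice of parabolic subgroup does not matter. When $\xi$ is purely imaginary, these modules are the representations of Theorem~\ref{thm:Rossmann} for the orbit $G_\R\cdot\xi$.

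\begin{theorem}[{\cite[Chapters 6 and 8]{Vog81}, \cite[Chapters V and XI]{KV95}}]\label{thm:standard}
The following hold in the Grothendieck groups of Harish-Chandra modules of finite length.
\begin{enumerate}[\rm(a)]
\item A module with regular infinitesimal character is an integer combination of standard modules with the same infinitesimal character.
\item If $\xi$ is regular for $\fg$, normalized parabolic induction from a $\vartheta$-stable Levi subgroup takes a standard module with parameter $(\fh,\xi)$ to a standard module with parameter $(\fh,\xi)$.
\item Let $\fl\oplus\fv$ be a $\vartheta$-stable parabolic subalgebra with $\sigma$-stable Levi factor $\fl\supset\fh$, and let $\mathcal R$ be cohomological induction in degree $\dim\fv^\vartheta$. Suppose that $\xi$ is regular and $\op{Re}\langle\xi,\alpha^\vee\rangle>0$ for all $\alpha\in\Delta(\fv,\fh)$. Then $\mathcal R$ is exact on modules with infinitesimal character $\xi-\rho(\fv)$. It takes a standard module with parameter $(\fh,\xi-\rho(\fv))$ to a standard module with parameter $(\fh,\xi)$.
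\end{enumerate}
\end{theorem}

Here $\rho(\fv)$ is half the sum of the roots in $\fv$. Part (a) comes from the Langlands classification, and (b) is induction in stages. So is the last assertion of (c). Indeed, a standard module can be cohomologically induced from a principal series using the $\vartheta$-stable parabolic subalgebra defined by $\xi|_\ft$ \cite[Section 6.6]{Vog81}, and the hypothesis puts that subalgebra inside $\fl\oplus\fv$. See \cite[Section 10.2]{MR} for a summary.

\subsection{The Representation $\pi(\cO,\Gamma)$}
\label{subsec:rep}

Write $\lambda=\lambda_c+\lambda_n$ with $\vartheta\lambda_c=\lambda_c$ and $\vartheta\lambda_n=-\lambda_n$. Both terms are central in $\fl$. On coroots, $\lambda_c$ is real and $\lambda_n$ is purely imaginary. The group $G'_\R=G_\R(\lambda_n)$ is a Levi factor of a parabolic subgroup $P_\R$ of $G_\R$. Let $\fv$ be the sum of the root spaces with $\langle\lambda,\alpha^\vee\rangle\in\R_{>0}$, so that $\fl\oplus\fv$ is a $\vartheta$-stable parabolic subalgebra of $\fg'$. By definition \cite[Section 2]{HO},
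\[\pi(\cO,\Gamma)=\op{Ind}_{P_\R}^{G_\R}\mathcal R(Z).\]
Here $\mathcal R$ induces from $L_\R$ to $G'_\R$, and $Z$ is a unitary character of $L_\R$, determined by $\Gamma$, whose differential is $\lambda-\rho(\fv)$. We need nothing else about $Z$.

\begin{lemma}\label{lem:expansion}
There are finitely many integers $c_i$, standard modules $I_i^L$ of $L_\R$ with parameters $(\fh_i,\nu_i)$, and standard modules $I_i$ of $G_\R$ with parameters $(\fh_i,\lambda+\nu_i)$, such that each $\nu_i$ is $L$-conjugate to $\rho$ and
\[j_L^{1/2}=\sum_i c_i\,\theta(I_i^L),\qquad \theta(\cO,\Gamma)=\sum_i c_i\,\theta(I_i).\]
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:standard}(a), the trivial representation of $L_\R$ equals $\sum c_iI_i^L$ with each $\nu_i$ conjugate to $\rho$. This gives the first formula. Tensoring with $Z$ changes the parameters to $\lambda+\nu_i-\rho(\fv)$. Since $L$ fixes $\lambda$ and normalizes $\fv$, condition \eqref{eq:good} shows that $\lambda+\nu_i$ is regular and positive on the coroots of $\fv$. Now apply $\mathcal R$ and $\op{Ind}_{P_\R}^{G_\R}$, using parts (c) and (b).
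\end{proof}

\subsection{Orbital Integrals}
\label{subsec:orbital}

A \emph{chamber} in $\sqrt{-1}\fh_\R^*$ is a component of the complement of the hyperplanes defined by the imaginary coroots. Let $\cS$ be the Schwartz space of $\sqrt{-1}\fg_\R^*$. For $f\in\cS$, a chamber $C$ and a regular $\xi\in C$, put
\[F_C(f,\xi)=\int_{G_\R\cdot\xi}f\,\beta.\]
A polynomial $p$ on $\fg$ defines a constant coefficient differential operator $\partial(p)$ on $\sqrt{-1}\fg_\R^*$, and $\partial(p)\cF[\mu]=\cF[p\mu]$. In particular, the derivative $\partial(\zeta)$ is defined for every $\zeta\in\fg^*$ and is complex linear in $\zeta$. The same notation is used for $\fl$ and $\fh$.

\begin{theorem}[Harish-Chandra \cite{HC57}; see {\cite[Part I, Section 3]{Var77}}]\label{thm:HC}
Let $f\in\cS$.
\begin{enumerate}[\rm(a)]
\item The function $F_C(f,\cdot)$ extends smoothly to $\overline C$. For each polynomial $v$ on $\fh$, the seminorm $f\mapsto\sup_{\overline C}|\partial(v)F_C(f,\cdot)|$ is continuous on $\cS$.
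\item If $p$ is a $G$-invariant polynomial on $\fg$, then $F_C(\partial(p)f,\cdot)=\partial(p|_\fh)F_C(f,\cdot)$.
\end{enumerate}
\end{theorem}

The next lemma is the well-known coherence of standard characters.

\begin{lemma}\label{lem:entire}
The function $F_C(\cF[\mu],\cdot)$ extends to an entire function on $\fh^*$. If $I$ is a standard module with parameter $(\fh,\xi)$ and $\xi|_\ft\in C$, then
\[\langle\theta(I),\mu\rangle=F_C(\cF[\mu],\xi).\]
\end{lemma}

\begin{proof}
Let $v_1=1,\dots,v_r$ generate $\C[\fh]$ as a module over $\C[\fh]^W\simeq\C[\fg]^G$. For $\eta\in\fh^*$ we can write $\eta v_a=\sum_bT(\eta)_{ab}v_b$, where $T(\eta)$ is a matrix of invariant polynomials that is linear in $\eta$. Let $V(\xi)$ be the column of generalized functions $\mu\mapsto\partial(v_a)F_C(\cF[\mu],\xi)$. Theorem~\ref{thm:HC} gives $\partial(\eta)V=T(\eta)V$ on $C$. Since $C$ is convex,
\[V(\xi+\eta)=e^{T(\eta)}V(\xi)\qquad(\xi,\ \xi+\eta\in C).\]
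The right side is entire in $\eta$, which proves the first claim.

For the second, fix $\delta$ and vary $\xi|_\fa$. The left side is entire in $\xi|_\fa$ by the induced character formula \cite[Section X.3]{Kna86}. By Theorem~\ref{thm:Rossmann}, the two sides agree when $\xi$ is regular and purely imaginary. Hence they agree everywhere.
\end{proof}

Return to the data of Lemma~\ref{lem:expansion}. Let $C_i$ be the chamber for $\fg$ containing $(\lambda+\nu_i)|_{\ft_i}$, and let $C_i^L$ be the chamber for $\fl$ containing $\nu_i|_{\ft_i}$. An imaginary coroot $\alpha^\vee$ of $\fh_i$ is annihilated by $\lambda_n$. So either $\alpha$ is a root of $\fl$, or one of $\pm\alpha$ is a root of $\fv$. In the first case $\langle\lambda,\alpha^\vee\rangle=0$. In the second, $\langle\lambda,\alpha^\vee\rangle$ and $\langle\lambda+\nu_i,\alpha^\vee\rangle$ are nonzero and of the same sign, by \eqref{eq:good}. Therefore
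\begin{equation}\label{eq:chambers}
\lambda+\eta\in C_i\quad\text{for all sufficiently small }\eta\in C_i^L.
\end{equation}
In particular, $\lambda\in\overline{C_i}$.

\section{Descent to the Levi Subgroup}
\label{sec:descent}

In this section we deform the character and compute the resulting Taylor series. Put $2k=\dim_\R\cO$, $2l=\dim_\R U_L\cdot\rho$, and $m=k+l$.

\subsection{Factoring the Liouville Form}
\label{subsec:factor}

For $\eta\in\fl^*$, consider the alternating form
\[(X,Y)\mapsto\langle\lambda+\eta,[X,Y]\rangle\]
on $\fg$. The subspaces $\fl$ and $\fl^\perp$ are orthogonal for it, and on $\fl$ it is the form defined by $\eta$. Let $J(\eta)$ be its Pfaffian on $\fl^\perp$, divided by the Pfaffian at $\eta=0$. Then $J$ is an $L$-invariant polynomial, it is real on $\sqrt{-1}\fl_\R^*$, and $J(0)=1$.

If $\lambda+\eta$ is regular semisimple, its stabilizer lies in $L$. So $g\cdot(\lambda+\eta)\mapsto g\cdot\lambda$ is a fibration with fibers $g\cdot(\lambda+L\cdot\eta)$. The orthogonal decomposition just noted, together with $G$-invariance, shows that
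\begin{equation}\label{eq:factor}
\beta_{G\cdot(\lambda+\eta)}=J(\eta)\,\beta_{G\cdot\lambda}\wedge\beta_{L\cdot\eta}.
\end{equation}
The right side is the product of the volume forms of the base and the fibers.

Write $j_L^{1/2}=\sum_jp_j$, where $p_j$ is an $L$-invariant polynomial on $\fl$, homogeneous of degree $j$, and $p_j=0$ for $j<0$. For $f\in C_c^\infty(\sqrt{-1}\fg_\R^*)$ and $g\in G_\R$, define $f_g\in C_c^\infty(\sqrt{-1}\fl_\R^*)$ and a distribution $D_j$ by
\begin{equation}\label{eq:D}
f_g(\eta)=J(\eta)f(g\cdot(\lambda+\eta)),\qquad D_j(f)=\int_{\cO}(\partial(p_j)f_g)(0)\,\beta(g\cdot\lambda).
\end{equation}
The integrand depends only on $g\cdot\lambda$, because $p_j$ and $J$ are invariant. It has compact support, because $\cO$ is closed.

\subsection{The Taylor Series of the Character}
\label{subsec:chi}

For $f=\cF[\mu]$, define
\[\chi(f,t)=\sum_ic_i\,F_{C_i}(f,\lambda+t\nu_i).\]
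By Lemmas~\ref{lem:expansion} and \ref{lem:entire}, this function is entire in $t$ and
\begin{equation}\label{eq:chi1}
\chi(\cF[\mu],1)=\langle\theta(\cO,\Gamma),\mu\rangle.
\end{equation}
Its $j$th Taylor coefficient at $t=0$ is
\[\chi_j(f)=\frac1{j!}\sum_ic_i\,\partial(\nu_i)^jF_{C_i}(f,\lambda).\]
Since $\lambda\in\overline{C_i}$, Theorem~\ref{thm:HC}(a) shows that this expression defines a continuous functional on all of $\cS$.

\begin{lemma}\label{lem:chi}
If $f\in C_c^\infty(\sqrt{-1}\fg_\R^*)$, then $\chi_j(f)=D_{j-l}(f)$.
\end{lemma}

\begin{proof}
We first prove the corresponding statement for $L_\R$: for every Schwartz function $h$ on $\sqrt{-1}\fl_\R^*$,
\begin{equation}\label{eq:Levi}
\frac1{j!}\sum_ic_i\,\partial(\nu_i)^jF_{C_i^L}(h,0)=(\partial(p_{j-l})h)(0).
\end{equation}
Both sides are continuous in $h$, so we may assume that $h$ is the Fourier transform of a smooth compactly supported density on $\fl_\R$. Lemmas~\ref{lem:expansion} and \ref{lem:entire} then give
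\[\sum_ic_iF_{C_i^L}(h,\nu_i)=\sum_j(\partial(p_j)h)(0).\]
Apply this to $h_t(\eta)=h(t\eta)$ with $t>0$. Dilation by $t$ multiplies the Liouville form of a regular orbit by $t^l$. Hence $F_{C_i^L}(h,t\eta)=t^lF_{C_i^L}(h_t,\eta)$, first on the chamber and then, by continuation, for all $\eta\in\fh_i^*$. We obtain
\[\sum_ic_iF_{C_i^L}(h,t\nu_i)=\sum_jt^{l+j}(\partial(p_j)h)(0),\]
and \eqref{eq:Levi} follows by comparing coefficients.

Next let $\eta\in C_i^L$ be small and regular for $\fl$. Then $\lambda+\eta$ is a regular element of $C_i$ by \eqref{eq:chambers}, and $J(\eta)>0$. By \eqref{eq:factor} and Fubini's theorem,
\begin{equation}\label{eq:descent}
F_{C_i}(f,\lambda+\eta)=\int_\cO F_{C_i^L}(f_g,\eta)\,\beta(g\cdot\lambda).
\end{equation}
We claim that the integrand vanishes outside a compact subset of $\cO$ that does not depend on $\eta$. Take disjoint closed discs centered at the eigenvalues of $\op{ad}\lambda$, and let $\phi$ be the function whose value on each disc is its center. For small $\eta$ and any $g\in G_\R$, holomorphic functional calculus gives
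\[\op{ad}(g\cdot\lambda)=\phi\bigl(\op{ad}(g\cdot(\lambda+\eta))\bigr).\]
If $g\cdot(\lambda+\eta)\in\op{supp}f$, Cramer's rule bounds the resolvent of $\op{ad}(g\cdot(\lambda+\eta))$ on the boundary circles, uniformly in $g$ and small $\eta$. So $\op{ad}(g\cdot\lambda)$ is bounded. The component of $g\cdot\lambda$ in the center of $\fg$ is constant, so $g\cdot\lambda$ is bounded too. The claim follows, since replacing $g$ by an element of $gL_\R$ does not change $g\cdot\lambda$.

We may therefore restrict $g$ in \eqref{eq:descent} to a compact set. The functions $f_g$ then form a bounded set in the Schwartz space. By Theorem~\ref{thm:HC}(a) for $L_\R$, we may apply $\partial(\nu_i)^j$ under the integral sign and let $\eta\to0$. Summing over $i$ and using \eqref{eq:Levi} with $h=f_g$ gives the lemma.
\end{proof}

\section{Deformation of the Contour}
\label{sec:contour}

In this section we carry out the same program for the left side of \eqref{eq:main}.

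\subsection{A Family of Contours}
\label{subsec:family}

Let $Q=LN$ be the parabolic subgroup with Lie algebra $\fq$, and put
\[\cN=\{(\xi,\zeta)=(g\cdot\lambda,\,u\cdot\rho)\mid g\in G_\R,\ u\in U,\ g\cdot\fq=u\cdot\fq\}.\]
Since $G/Q=U/U_L$, this is a bundle over $\cO$ with compact fibers $u\cdot(U_L\cdot\rho)$. We orient it by its base and fibers. It is a closed semi-algebraic submanifold of $\fg^*\times\fg^*$ of dimension $2m$, and $\zeta$ is bounded on it.

Locally on $\cN$, choose $g$ and $u$ smoothly and write $g^{-1}u=yn$ with $y\in L$ and $n\in N$. With $a=gy$ and $x=n\cdot\rho-\rho\in\fn$, we have
\[\xi=a\cdot\lambda,\qquad\zeta=a\cdot(\rho+x).\]
The terms $a\cdot\rho$ and $a\cdot x$ are the components of $\zeta$ in $\fg(\xi)$ and in the nilradical of $g\cdot\fq$, so they do not depend on the choices. Hence $\zeta_s=a\cdot(\rho+sx)$ is globally defined. For $t\in\C$ we get a map
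\[\Phi_t\colon[0,1]\times\cN\to\fg^*,\qquad \Phi_t(s,\xi,\zeta)=\xi+t\zeta_s.\]

Call $t$ \emph{regular} if $\lambda+t\rho$ is regular. This includes $t=1$ and excludes only finitely many values. For regular $t$, the group $N$ acts simply transitively on $\lambda+t\rho+\fn$. So locally $\Phi_t=ab\cdot(\lambda+t\rho)$ with a smooth $N$-valued function $b$, and $\Phi_t$ takes values in the orbit $G\cdot(\lambda+t\rho)$.

The pullback of $\omega$ under an orbit map $\gamma\mapsto\gamma\cdot\xi_0$ is $-d\langle\xi_0,\gamma^{-1}d\gamma\rangle$. Take $\gamma=ab$ and note that $\lambda+t\rho$ vanishes on $b^{-1}db$. This gives
\begin{equation}\label{eq:linear}
\Phi_t^*\omega=-d\langle\lambda+t(\rho+sx),a^{-1}da\rangle=\omega_0+t\omega_1,
\end{equation}
where the $2$-forms $\omega_0,\omega_1$ on $[0,1]\times\cN$ do not depend on $t$. They are globally defined, since two regular values of $t$ determine them. At $s=1$, the same calculation with $\gamma=a$ and $\gamma=u=an$ identifies $\omega_0$ and $\omega_1$ with the pullbacks of the symplectic forms of $\cO$ and $U\cdot\rho$. For all $t\in\C$, put
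\[\beta_t=\frac{(\omega_0+t\omega_1)^m}{(2\pi\sqrt{-1})^m\,m!}.\]
This is a polynomial in $t$, and it equals $\Phi_t^*\beta$ when $t$ is regular.

The map $(\xi,\zeta)\mapsto\xi+\zeta$ is a diffeomorphism of $\cN$ onto the contour \eqref{eq:contour}. To see this, let $H_0=\exp\fh_0$. The point $\xi+\zeta=ab\cdot(\lambda+\rho)$ smoothly determines $abH_0$, and hence $abH_0N=uH_0N$. As $U\cap H_0N\subset H_0$, this determines $\zeta=u\cdot\rho$, and then $\xi$.

\subsection{The Taylor Series of the Contour Integral}
\label{subsec:kappa}

For $f=\cF[\mu]$, define
\begin{equation}\label{eq:kappa}
\kappa(f,t)=\int_{\{1\}\times\cN}f(\xi+t\zeta)\,\beta_t.
\end{equation}
The closed submanifold $\cN$ and the forms $\omega_0,\omega_1$ on it are semi-algebraic. So the norms of these forms grow at most polynomially \cite[Section 2.6]{BCR}. So does the Euclidean volume of $\cN\cap\{|\xi|\le r\}$, by the Cauchy--Crofton formula. By the Paley--Wiener theorem, $f(\xi+t\zeta)$ decays rapidly in $\xi$, uniformly for bounded $t$. Thus \eqref{eq:kappa} converges absolutely, is entire in $t$, and satisfies
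\begin{equation}\label{eq:kappa1}
\kappa(\cF[\mu],1)=\langle\cF[\mathcal C(\cO,\Gamma,\fq,\sigma_c)],\mu\rangle.
\end{equation}

For any smooth function $f$ on $\sqrt{-1}\fg_\R^*$, consider the formal power series of $2m$-forms on $[0,1]\times\cN$
\[\sum_jt^j\,\Psi_j(f)=\Bigl(\sum_r\frac{t^r}{r!}\,(\partial(\zeta_s)^rf)(\xi)\Bigr)\beta_t.\]
The $j$th Taylor coefficient of \eqref{eq:kappa} at $t=0$ is
\[\kappa_j(f)=\int_{\{1\}\times\cN}\Psi_j(f).\]
By the same growth estimates, this expression defines a continuous functional on all of $\cS$.

\begin{lemma}\label{lem:kappa}
If $f\in C_c^\infty(\sqrt{-1}\fg_\R^*)$, then $\kappa_j(f)=D_{j-l}(f)$.
\end{lemma}

\begin{proof}
We first show that $\Psi_j(f)$ is closed for every smooth $f$. If $f$ is a polynomial, then $\sum t^j\Psi_j(f)$ is a polynomial in $t$. For regular $t$ it equals $\Phi_t^*(f\beta)$, which is closed because $f\beta$ is a holomorphic form of top degree on $G\cdot(\lambda+t\rho)$. So each $\Psi_j(f)$ is closed. In general, the value of $d\Psi_j(f)$ at $(s,\xi,\zeta)$ depends only on a finite jet of $f$ at $\xi$. Every such jet is the jet of a polynomial, so $d\Psi_j(f)=0$.

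If $f$ has compact support, then so does $\Psi_j(f)$. Stokes' theorem gives
\[\kappa_j(f)=\int_{\{0\}\times\cN}\Psi_j(f).\]
We integrate first over the fiber above $\xi=g\cdot\lambda$. Fix $u=gyn$ as before, and parametrize the fiber by $\zeta=u\cdot z$ with $z\in U_L\cdot\rho$. Since $n\cdot z\in z+\fn$, we have $\zeta_0=gy\cdot z$, and so
\[\Phi_t(0,\xi,\zeta)=g\cdot(\lambda+t\,y\cdot z).\]
By \eqref{eq:factor} and the $L$-invariance of $J$ and $\beta_{L\cdot\rho}$,
\[\beta_t|_{s=0}=t^l\,J(t\,y\cdot z)\,\beta(\xi)\wedge\beta(z).\]
This holds for regular $t$, and hence as an identity of polynomials. Consequently the integral of $\sum t^j\Psi_j(f)$ over the fiber is $\beta(\xi)$ times
\begin{equation}\label{eq:fiber}
\sum_r\frac{t^{l+r}}{r!}\int_{U_L\cdot\rho}(\partial(y\cdot z)^rf_g)(0)\,\beta(z).
\end{equation}

Kirillov's formula for the trivial representation of $U_L$, a special case of Theorem~\ref{thm:Rossmann}, says that
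\[\int_{U_L\cdot\rho}e^{\langle z,X\rangle}\beta(z)=j_L^{1/2}(X)\]
on the Lie algebra of $U_L$. By holomorphy it holds for all $X\in\fl$. Take the terms of degree $r$ and use the $L$-invariance of $p_r$:
\[\frac1{r!}\int_{U_L\cdot\rho}\langle y\cdot z,X\rangle^r\,\beta(z)=p_r(y^{-1}\cdot X)=p_r(X).\]
Therefore \eqref{eq:fiber} equals $\sum_rt^{l+r}(\partial(p_r)f_g)(0)$. Integrating over $\cO$ proves the lemma.
\end{proof}

\section{Proof of the Character Formula}
\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:chi} and \ref{lem:kappa}, the continuous functionals $\chi_j$ and $\kappa_j$ on $\cS$ agree on the dense subspace $C_c^\infty(\sqrt{-1}\fg_\R^*)$. Hence they agree on $\cF[\mu]$ for every smooth compactly supported density $\mu$. The entire functions $\chi(\cF[\mu],t)$ and $\kappa(\cF[\mu],t)$ thus have the same Taylor series at $0$, and so they are equal. Setting $t=1$ and using \eqref{eq:chi1} and \eqref{eq:kappa1}, we obtain \eqref{eq:main}.
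\end{proof}

\section{Further Remarks}
\label{sec:remarks}

The proof shows that each $D_j$ in \eqref{eq:D} extends to a tempered distribution, and that
\begin{equation}\label{eq:series}
\langle\theta(\cO,\Gamma),\mu\rangle=\sum_{j\ge0}D_j(\cF[\mu]),
\end{equation}
with absolute convergence. Every $D_j$ is supported on $\cO$, and $D_0$ is the Liouville measure. No polarization appears in \eqref{eq:series}, which explains why all polarizations give the same Fourier transform. The series is close in spirit to Vergne's formulas \cite{Ve94}, in which an equivariant characteristic class is integrated over the orbit.

In \cite[Section 6.1]{HO}, Harris and Oshima consider contours whose fiber over $\xi\in\cO$ lies in $\xi+\fg(\xi)^*$. They regard these as the natural candidates from the viewpoint of the orbit method, but cannot use them because their real parts are unbounded. The end $s=0$ of our homotopy is a contour of this kind. The proof of Lemma~\ref{lem:kappa} shows that it does compute the character, provided that the integrand is expanded in powers of $t$ before it is integrated.

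\begin{thebibliography}{Won99}

\bibitem[BCR]{BCR} J. Bochnak, M. Coste, and M.-F. Roy, \emph{Real Algebraic Geometry}, Ergeb. Math. Grenzgeb. (3) 36, Springer, 1998.

\bibitem[Har]{Har} B. Harris, \emph{Fourier transforms of nilpotent coadjoint orbits for $\mathrm{GL}(n,\R)$}, arXiv:1209.4122.

\bibitem[HC57]{HC57} Harish-Chandra, \emph{Fourier transforms on a semisimple Lie algebra. I}, Amer. J. Math. \textbf{79} (1957), 193--257.

\bibitem[HO]{HO} B. Harris and Y. Oshima, \emph{Irreducible characters and semisimple coadjoint orbits}, J. Lie Theory \textbf{30} (2020), 715--765; arXiv:1710.10190.

\bibitem[Kna86]{Kna86} A. W. Knapp, \emph{Representation Theory of Semisimple Groups}, Princeton University Press, 1986.

\bibitem[KS94]{KS94} M. Kashiwara and W. Schmid, \emph{Quasi-equivariant $\mathcal D$-modules, equivariant derived category, and representations of reductive Lie groups}, in: Lie Theory and Geometry, Progr. Math. 123, Birkh\"auser, 1994, 457--488.

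\bibitem[KV95]{KV95} A. W. Knapp and D. A. Vogan, Jr., \emph{Cohomological Induction and Unitary Representations}, Princeton University Press, 1995.

\bibitem[Lib]{Lib} M. Libine, \emph{A localization argument for characters of reductive Lie groups}, arXiv:math/0206019.

\bibitem[MR]{MR} C. Moeglin and D. Renard, \emph{Sur les paquets d'Arthur des groupes classiques r\'eels}, arXiv:1703.07226.

\bibitem[Ro78]{Ro78} W. Rossmann, \emph{Kirillov's character formula for reductive Lie groups}, Invent. Math. \textbf{48} (1978), 207--220.

\bibitem[Ro95]{Ro95} W. Rossmann, \emph{Picard--Lefschetz theory and characters of a semisimple Lie group}, Invent. Math. \textbf{121} (1995), 579--611.

\bibitem[SV96]{SV96} W. Schmid and K. Vilonen, \emph{Characteristic cycles of constructible sheaves}, Invent. Math. \textbf{124} (1996), 451--502.

\bibitem[SV98]{SV98} W. Schmid and K. Vilonen, \emph{Two geometric character formulas for reductive Lie groups}, J. Amer. Math. Soc. \textbf{11} (1998), 799--867.

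\bibitem[Var77]{Var77} V. S. Varadarajan, \emph{Harmonic Analysis on Real Reductive Groups}, Lecture Notes in Math. 576, Springer, 1977.

\bibitem[Ve94]{Ve94} M. Vergne, \emph{Geometric quantization and equivariant cohomology}, in: First European Congress of Mathematics, Vol. I, Progr. Math. 119, Birkh\"auser, 1994, 249--295.

\bibitem[Vog81]{Vog81} D. A. Vogan, Jr., \emph{Representations of Real Reductive Lie Groups}, Progr. Math. 15, Birkh\"auser, 1981.

\bibitem[Won95]{Won95} H.-W. Wong, \emph{Dolbeault cohomological realization of Zuckerman modules associated with finite rank representations}, J. Funct. Anal. \textbf{129} (1995), 428--454.

\bibitem[Won99]{Won99} H.-W. Wong, \emph{Cohomological induction in various categories and the maximal globalization conjecture}, Duke Math. J. \textbf{96} (1999), 1--27.

\end{thebibliography}

\end{document}
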